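# Exact tensor-force corrections to the leptonic widths of quarkonium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contribution of tensor forces to the leptonic widths of vector quarkonia is obtained analytically in the Breit–Fermi model with mixed Lorentz structure, at the lowest order in $v^2$ at which it appears. For every $n\,^3D_1$ level, the complete sum over admixed $S$ states multiplies the direct annihilation width by a factor $K^2$ that needs no cutoff. For the Cornell potential with a fraction $\eta\ge0$ of vector confinement we prove $2/3<K<1+\eta/3$ for all masses, couplings and radial excitations. Both bounds are sharp. With scalar confinement, therefore, tensor forces always lower the width. For power-law potentials $K$ is found in closed form. Highly excited $D$ levels of the Cornell potential lose $5/9$ of their direct width, and the neighbouring $S$ levels gain it.

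## 1. Introduction

Tensor forces mix the $^3S_1$ and $^3D_1$ waves of a vector meson. Haysak, Morokhovych, Chalupka and Salák [1] solved the coupled equations for a Cornell potential and concluded that this mixing matters for leptonic decays. Their Van Royen–Weisskopf widths of $S$ levels decrease by 5–10 %. That calculation cuts off the $r^{-3}$ singularity and omits direct annihilation of the $D$ wave. In the sequel [2], $|R(0)|^2$ of the $J/\psi$ moves from 0.69 to 0.85 GeV$^3$ as the basis grows from one state to three.

The direct $D$-wave amplitude was found by Novikov et al. [3]. It is of the same order in $v^2$ as the amplitude induced by mixing, and the two interfere [4]. The mixing is usually described by a single angle. This angle is either fitted [5] or computed for chosen parameters, with results of about one degree or less [6–8]. Admixtures beyond the nearest level were considered by Richard [9]. The calculation of Moxhay and Rosner [10] is quoted in [5] as showing that tensor forces can account for the width of the $\psi(3770)$. Renormalized coupled equations [11] and the Salpeter equation [12] have also been studied numerically.

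In the present paper we sum over all admixed states and obtain statements that hold for every value of the parameters. To our knowledge, the results (15)–(17), (24) and (26) are new. The tools are known: inhomogeneous equations and hypervirial relations [13], an orthogonality relation of Pasternack–Sternheimer type [14], the counting of zeros of Wronskians [15], and the level-ordering theorems and sign-change arguments of Baumgartner, Grosse and Martin [16].

## 2. Mixing of $S$ and $D$ waves

We take quarks of equal mass $m$. The potential $V$ and its vector part $V_V$ are defined by

$$V'=\frac{\alpha}{r^2}+\sum_{i\ge1}k_ir^{\nu_i-1},\qquad V_V'=\frac{\alpha}{r^2}+\sum_{i\ge1}\eta_ik_ir^{\nu_i-1}.\tag{1}$$

The sum is finite and not empty, $\alpha\ge0$, $k_i>0$, $0\le\nu_i\le1$, and the $\eta_i$ are real. This class contains the Cornell, logarithmic and Martin potentials. The potential of [1] has one confining term, with $\nu_1=1$ and $\eta=\beta_V/(\beta_V+\beta_S)$.

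We put $U=mV$, $\varepsilon=mE$ and $b_i=mk_i$. From now on the Coulomb term is included in all sums as $i=0$, with $b_0=a=m\alpha$, $\nu_0=-1$ and $\eta_0=1$.

The tensor term of the Breit–Fermi Hamiltonian is $H_T=(V_V'/r-V_V'')S_{12}/(12m^2)$. If the spin-triplet wave function is written as a Cartesian vector, then $S_{12}=2-6\,\hat{\mathbf r}\hat{\mathbf r}^{T}$. A $1^{--}$ state with polarization $\mathbf e$ is

$$\sqrt{4\pi}\,\boldsymbol\psi=\frac{u}{r}\,\mathbf e+\frac{w}{r}\,\mathbf d,\qquad \mathbf d=\frac{\mathbf e-3\hat{\mathbf r}(\hat{\mathbf r}\cdot\mathbf e)}{\sqrt2},\qquad S_{12}\mathbf e=\sqrt8\,\mathbf d.\tag{2}$$

Up to diagonal terms of order $m^{-2}$, the Rarita–Schwinger system is

$$(h_0-\varepsilon)u+Tw=0,\qquad (h_2-\varepsilon)w+Tu=0,\tag{3}$$

where

$$h_l=-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}+U,\qquad T=\frac{\sqrt2}{6m^2}\sum_i\eta_ib_i(2-\nu_i)\,r^{\nu_i-2}.\tag{4}$$

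The expansion in $v^2$ is the expansion in $m^{-2}$ at fixed $U$. All results below concern the first term of this expansion that contains $T$. The omitted diagonal terms do not affect that term.

We use two theorems from [16]. Let $E(n_r,l)$ be the level with $n_r$ nodes.

- If $(r^2V')'>0$ for all $r>0$, then $E(n_r+1,l)>E(n_r,l+1)$.
- If $(V'/r)'<0$ for all $r>0$, then $E(n_r+1,l)<E(n_r,l+2)$.

Both conditions hold for (1). Hence, for $n=1,2,\dots$,

$$\varepsilon_{(n+1)S}<\varepsilon_{nD}<\varepsilon_{(n+2)S}.\tag{5}$$

Fix $\varepsilon=\varepsilon_{nD}$. Let $w$ be the normalized eigenfunction of $h_2$, with $w\simeq cr^3$ and $c>0$ at the origin. Let $\chi$ be the decaying solution of

$$(h_0-\varepsilon)\chi=0,\qquad\chi(0)=1.$$

It exists by (5), and $\chi'=O(|\ln r|)$ at the origin. The number of its zeros equals the number of $S$ levels below $\varepsilon$, by Sturm's theorem. Thus $\chi$ has $n+1$ zeros on $r>0$, while $w$ has $n-1$.

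The Wronskian $W=\chi w'-\chi'w$ obeys

$$W'=\frac{6\chi w}{r^2},\qquad W\simeq3cr^2\quad(r\to0),\qquad W(\infty)=0.\tag{6}$$

In particular $\int\chi w\,r^{-2}dr=0$. (Integrals without limits run from $0$ to $\infty$.) More generally, if $Y=O(1/r)$ at the origin and $Y$ grows at most as a power, then

$$\int\frac{\chi w}{r^2}\,Y\,dr=-\frac16\int WY'\,dr.\tag{7}$$

All the matrix elements we need are therefore moments

$$\mu(s)=-\int r^sW\,dr,\qquad s\ge-2.$$

We derive two relations between these moments. For $Z=f\chi'+g\chi$, the equation for $\chi$ gives

$$(h_2-\varepsilon)Z=\Big(\frac{6f}{r^2}-f''-2g'\Big)\chi'+\Big(\frac{6g}{r^2}-g''-2f'(U-\varepsilon)-fU'\Big)\chi .$$

Green's formula gives

$$\int w\,(h_2-\varepsilon)Z\,dr=\lim_{r\to0}(wZ'-w'Z).$$

The coefficient of $\chi'$ vanishes for $(f,g)=(-1,\,3/r)$ and for $(f,g)=(1/r,\,-1/r^2)$. In the first case $Z\simeq3/r$ and the limit is zero. In the second case $Z\simeq-1/r^2$ and the limit is $2c+3c$. Hence

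$$\int\chi w\Big(\frac{12}{r^3}+U'\Big)dr=0,\qquad\int\chi w\Big(\frac{2(U-\varepsilon)}{r^2}-\frac{U'}{r}\Big)dr=5c.\tag{8}$$

Applying (7) with $Y=12/r+r^2U'$ and with $Y=2(U-\varepsilon)-rU'$, we obtain

$$12\,\mu(-2)=\sum_{i\ge1}b_i(1+\nu_i)\,\mu(\nu_i),\tag{9}$$

$$\sum_{i\ge0}b_i(2-\nu_i)\,\mu(\nu_i-1)=30c.\tag{10}$$

Next we show that *$W$ changes sign exactly once, for every $n$.* Introduce continuous phases by $(\chi,\chi')=\rho_1(\sin\theta_1,\cos\theta_1)$ and $(w,w')=\rho_2(\sin\theta_2,\cos\theta_2)$. Here $\rho_{1,2}>0$, and both phases lie in $(0,\pi)$ at small $r$. Then $W=\rho_1\rho_2\sin\Delta$ with $\Delta=\theta_1-\theta_2$. By (6), $0<\Delta<\pi$ at small $r$.

Suppose that $\Delta=j\pi$ at some point. There $(\chi,\chi')$ is a multiple of $(w,w')$ with sign $(-1)^j$. So $(-1)^j\chi w>0$ in a punctured neighbourhood, even if the point is a common zero. By (6), $(-1)^jW$ increases strictly through zero. Thus $\Delta$ crosses each multiple of $\pi$ that it meets, and only upwards.

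Each phase passes a multiple of $\pi$ upwards at each zero of its function. At large $r$ we therefore have $(n+1)\pi<\theta_1<(n+2)\pi$ and $(n-1)\pi<\theta_2<n\pi$, so that $\pi<\Delta<3\pi$. In that region $\chi w>0$, and $W=-6\int_r^\infty\chi w\,t^{-2}dt<0$. Hence $\pi<\Delta<2\pi$, and exactly one crossing has occurred.

Consequently there is an $r_0$ such that $W>0$ for $r<r_0$ and $W<0$ for $r>r_0$. It follows that

$$\frac{d}{ds}\big[r_0^{-s}\mu(s)\big]=-\int\Big(\frac r{r_0}\Big)^s\ln\frac r{r_0}\;W\,dr>0 .$$

So if one moment is positive, all higher moments are positive.

By (10), at least one $\mu(\nu_i-1)$ is positive. Since $\nu_i-1\le0$, we get $\mu(s)>0$ for all $s\ge0$. The right side of (9) is then positive, which gives $\mu(-2)>0$. Therefore $\mu(s)>0$ for all $s\ge-2$. By (10), the numbers

$$\lambda_i=\frac{b_i(2-\nu_i)\,\mu(\nu_i-1)}{30c}\quad\text{satisfy}\quad\sum_i\lambda_i=1,\qquad\lambda_i>0\ \text{ whenever }b_i>0.\tag{11}$$

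## 3. Leptonic decay of $D$ levels

The vector current of a free pair with momenta $\pm\mathbf p$ suppresses the component of $\boldsymbol\psi$ along $\mathbf p$ by the factor $m/E_p$. To order $m^{-2}$ it is $\boldsymbol\psi-\mathbf p(\mathbf p\cdot\boldsymbol\psi)/(2m^2)$. In position space this is $\boldsymbol\psi+\nabla(\nabla\cdot\boldsymbol\psi)/(2m^2)$ at the origin.

Since $\nabla[\nabla\cdot(r^2\mathbf d)]=-10\,\mathbf e/\sqrt2$, we find

$$\Gamma=\frac{4\alpha_{em}^2Q^2}{M^2}A^2,\qquad A=u'(0)-\frac{5}{\sqrt2\,m^2}\lim_{r\to0}\frac{w}{r^3},\tag{12}$$

where $Q$ is the quark charge and $M$ the meson mass. This is the formula of [3,5], with the relative sign fixed by the convention (2). We have dropped the $m^{-2}$ correction to the $S$-wave current, which does not affect the leading tensor terms.

Without tensor forces, a $D$ level has $A=-A_0$, where

$$A_0=\frac{5c}{\sqrt2\,m^2},\qquad\Gamma_0=\frac{25\alpha_{em}^2Q^2|R_D''(0)|^2}{2M^2m^4}.\tag{13}$$

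The induced $S$ wave solves $(h_0-\varepsilon)u=-Tw$ with $u(0)=0$. Multiplying by $\chi$ and integrating by parts gives

$$u'(0)=-\int\chi Tw\,dr .\tag{14}$$

This expression contains all admixed $S$ states. Its integrand is bounded at the origin, so no cutoff is required.

By (7), $\int\chi w\,r^{\nu-2}dr=\nu\,\mu(\nu-1)/6$. Inserting (4) and (11) into (14) gives $u'(0)=-\frac13A_0\sum_i\eta_i\nu_i\lambda_i$. This proves the main result.

*For every potential (1) and every $n\,^3D_1$ level, the leading-order leptonic width is*

$$\boxed{\ \Gamma=K^2\,\Gamma_0,\qquad K=\sum_i\lambda_i\Big(1+\frac{\eta_i\nu_i}{3}\Big),\ }\tag{15}$$

*where the weights $\lambda_i$ of the terms present in the potential are positive and sum to one.*

For the Cornell potential with $\alpha>0$ this reads $K=\frac23+\frac13(1+\eta)\lambda_1$, with $0<\lambda_1<1$. For $\eta>-1$, and for all $m$, $\alpha$, $k$ and $n$, it follows that

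$$\boxed{\ \frac49<\frac{\Gamma}{\Gamma_0}<\Big(1+\frac\eta3\Big)^2.\ }\tag{16}$$

For scalar confinement ($\eta=0$) the interference is always destructive. For $\eta=-1$ the ratio equals $4/9$ for every level.

For a single power $r^\nu$ with $\alpha=0$ there is only one weight, and for all $n$

$$\frac{\Gamma}{\Gamma_0}=\Big(1+\frac{\eta\nu}{3}\Big)^2.\tag{17}$$

In particular, the upper bound in (16) is approached as $\alpha\to0$.

To see that the lower bound is also sharp, we let $b=b_1\to0$ in units where $a=2$. The level $nD$ becomes degenerate with $NS$, where $N=n+2$. In the Coulomb problem $\langle r\rangle=[3N^2-l(l+1)]/2$, so $\varepsilon_{NS}-\varepsilon_{nD}=3b+o(b)$.

In the expansion $\chi=\sum_ju_j'(0)u_j/(\varepsilon_{jS}-\varepsilon)$ over $S$ eigenfunctions, only the term $j=N$ is singular in this limit. Hence

$$\lambda_1=\frac b{5c}\int\frac{\chi w}{r}dr\;\to\;\frac{u_N'(0)}{15c}\int\frac{u_Nw}{r}dr .$$

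With $t=2r/N$, the Coulomb functions are

$$u_N=\frac{u_N'(0)}{N}\,re^{-t/2}L^1_{N-1}(t),\qquad u_N'(0)^2=\frac4{N^3},\qquad w=\binom{N+2}{5}^{-1}c\,r^3e^{-t/2}L^5_{N-3}(t).$$

We have $L^1_{N-1}=L^3_{N-1}-2L^3_{N-2}+L^3_{N-3}$, and $L^5_{N-3}$ equals $L^3_{N-3}$ plus terms of lower degree. Orthogonality then gives $\int t^3e^{-t}L^1_{N-1}L^5_{N-3}\,dt=N!/(N-3)!$, and

$$\lambda_1\to\frac{2}{(n+3)(n+4)}.\tag{18}$$

This is arbitrarily small for large $n$, so the constant $4/9$ cannot be improved.

The same limit shows that the full sum is necessary. For $1D$, equation (18) gives $K=7/10$. Suppose instead that we keep only the $2S$ state in $\chi$, as in the usual two-state scheme. Then $\int u_2w\,r^{-3}dr=-\frac{36}{125}c\,u_2'(0)$ and $\varepsilon_{2S}-\varepsilon=-5/36$, which give $K=1+1296/3125\approx1.41$. The truncation reverses the sign of the effect and overestimates the width by a factor of four.

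Table 1 applies (13), (16) and (17) to the wave functions and quark masses published by Eichten and Quigg [17]. We use $M=3.774$ GeV for the $\psi(3770)$, and nominal masses of 10.15, 10.45 and 10.70 GeV for bottomonium. Radiative corrections are not included.

**Table 1. Leading-order leptonic widths of $D$ levels**

| State | Potential | $R_D''(0)^2$, GeV$^7$ [17] | $\Gamma_0$, eV | $\Gamma$ for $\eta=0$, eV | Upper limit for $0\le\eta\le1$, eV | $\Gamma_{exp}$, eV (quoted in [5]) |
|---|---|---|---|---|---|---|
| $\psi(3770)$ | Cornell | 0.031 | 56 | 25–56 | 100 | $260\pm40$ |
| $\psi(3770)$ | $r^{0.1}$ | 0.026 | 51 | 51 | 55 | $260\pm40$ |
| $\psi(3770)$ | $\ln r$ | 0.012 | 49 | 49 | 49 | $260\pm40$ |
| $\Upsilon(1D)$ | Cornell | 0.860 | 0.86 | 0.38–0.86 | 1.5 | – |
| $\Upsilon(2D)$ | Cornell | 1.636 | 1.5 | 0.68–1.5 | 2.7 | – |
| $\Upsilon(3D)$ | Cornell | 2.417 | 2.2 | 0.96–2.2 | 3.9 | – |

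## 4. Leptonic decay of $S$ levels and high excitations

In this section the potential is Cornell with $\alpha>0$, and $T$ is set to zero for $r<r_c$. Let $u$ be a normalized $S$ eigenfunction with $R=u'(0)$, and let $G_l=(h_l-\zeta)^{-1}$.

At $\zeta=\varepsilon_S$, perturbation theory in (3) gives

$$w^{(1)}=-G_2Tu,\qquad u^{(2)}=\tilde G_0TG_2Tu-\tfrac12\|w^{(1)}\|^2u,$$

where $\tilde G_0$ is the reduced Green function. The first tensor correction to the width is therefore of order $m^{-4}$:

$$\delta A_S^2=\frac{\sqrt2R}{m^2}\int\chi_2Tu\,dr+2R\int\tilde\chi\,TG_2Tu\,dr-R^2\|G_2Tu\|^2.\tag{19}$$

Here $\chi_2$ is the decaying solution of $(h_2-\zeta)\chi_2=0$ with $\chi_2\simeq r^{-2}$ at the origin. The function $\tilde\chi(r)=\partial_{r'}\tilde G_0(r',r)|_{r'=0}$ tends to 1 as $r\to0$.

For a fixed level, (19) has no limit as $r_c\to0$. Near the origin $T\simeq\alpha/(\sqrt2\,mr^3)$, $u\simeq Rr$ and $G_2\simeq r_<^3/(5r_>^2)$. The last term of (19) stays bounded. In the other two we put $r=r_cx$ and use

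$$\int_1^\infty\frac{dx}{x^4}=\frac13,\qquad\int_1^\infty\!\!\int_1^\infty\frac{x_<^3}{5x_>^2}\,\frac{dx\,dx'}{x^3x'^2}=\frac7{120}.$$

Their leading contributions to $\delta\Gamma_S/\Gamma_S$ are, respectively,

$$\frac{\alpha}{3(mr_c)^3}\qquad\text{and}\qquad\frac{7\alpha^2}{120\,(mr_c)^2}.\tag{20}$$

The second is present even in the Van Royen–Weisskopf approximation. Percentages for low $S$ levels, such as those of [1], therefore depend on the regularization. We now show that the growth of the correction with excitation nevertheless obeys a universal law.

We choose units with $b=1$. Let $p^2=\varepsilon_{nD}\to\infty$, and take $r_c=z/p$ with $z$ fixed. Constants $C$ below may depend on $a$, $\eta$ and $z$.

For complex $\zeta$ with $|\zeta-p^2|\le1/p$, let $\varphi_l$ solve $(h_l-\zeta)\varphi_l=0$ and behave as ${\rm Ai}(r-\zeta)$ at infinity. With $q_l=l(l+1)/r^2-a/r$, it satisfies

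$$\varphi_l(r)={\rm Ai}(r-\zeta)+\pi\int_r^\infty\big[{\rm Ai}(r-\zeta){\rm Bi}(t-\zeta)-{\rm Bi}(r-\zeta){\rm Ai}(t-\zeta)\big]q_l(t)\varphi_l(t)\,dt.$$

Put $\Lambda=(1+|r-p^2|)^{-1/4}$. Let $\xi=\frac23{\rm Re}\,(r-\zeta)^{3/2}$ for $r>p^2+1$, and $\xi=0$ otherwise. The standard Airy estimates [18] are $|{\rm Ai}|\le C\Lambda e^{-\xi}$ and $|{\rm Bi}|\le C\Lambda e^{\xi}$. Gronwall's inequality bounds the correction in terms of $\int_r^\infty|q_l|\Lambda^2dt$, which gives

$$|\varphi_l-{\rm Ai}(r-\zeta)|\le C\Lambda e^{-\xi}\Big(\frac1{pr}+\frac{\ln p}{p}\Big),\qquad r\ge\frac1p.\tag{21}$$

In the variable $x=pr$ the radial equations tend to the free ones, and (21) fixes the behaviour of the limit at large $x$. With $\Phi=\frac23\zeta^{3/2}+\frac\pi4$ and the spherical Bessel functions $j_l$, $y_l$, we have on compact intervals of $x>0$

$$\sqrt{\pi p}\,\varphi_0=\sin(\Phi-x)+o(1),\qquad\sqrt{\pi p}\,\varphi_2=x\,[\,j_2(x)\cos\Phi+y_2(x)\sin\Phi\,]+o(1).\tag{22}$$

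The regular solutions also tend to the free ones. Taking Wronskians with them gives

$$\sqrt{\pi p}\,\varphi_0(0)=\sin\Phi+o(1),\qquad\sqrt{\pi p}\,\lim_{x\to0}x^2\varphi_2=-3\sin\Phi+o(1).\tag{23}$$

The levels are the zeros of these two functions. Thus $\sin\Phi(p^2)\to0$, while $\Phi(\zeta)=\Phi(p^2)+p(\zeta-p^2)+o(1)$. On the circle $|\zeta-p^2|=1/p$, the quantity $|\sin\Phi|$ is bounded away from zero. By Rouché's theorem the circle contains exactly one $D$ level and one $S$ level. The argument applies equally to a circle centred on an $S$ level, so all high levels come in such pairs.

At these levels (21) gives $\int\varphi_l^2dr\simeq p/\pi$. The normalized functions are then $u\simeq p^{-1}\sin x$ and $w\simeq p^{-1}xj_2(x)$. Hence

$$R\to1,\qquad c\simeq\frac{p^2}{15},\qquad A_0^2\simeq\frac{p^4}{18m^4}.$$

For the $D$ level, (14) and the second identity in (8) give, at $\zeta=p^2$,

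$$3(K-1)=\frac{\int_{r_c}^\infty\varphi_0\varphi_2\,(3a/r^3+\eta/r)\,dr}{\int_0^\infty\varphi_0\varphi_2\,(-3a/r^3+1/r)\,dr}.$$

For $x\le1$ we have $p|\varphi_0\varphi_2|\le Cx^3$, and for $x\ge1$ we use (21). The integrals with $1/r$ are then $O(p^{-1}\ln p)$. In those with $1/r^3$ the region $r>p^2/2$ is negligible, and dominated convergence in (22) gives

$$\int_{z/p}^\infty\frac{\varphi_0\varphi_2}{r^3}dr=-\frac{p}{12\pi}\,[\kappa(z)+o(1)],\qquad\kappa(z)=12\int_z^\infty\frac{j_0j_2}{x}dx=1-\frac25z^2+\dots$$

Therefore $K\to1-\kappa(z)/3$. Without a cutoff, since $p^3$ grows in proportion to $n$,

$$\frac{\Gamma(nD)}{\Gamma_0(nD)}=\frac49+O\big(n^{-2/3}\ln n\big).\tag{24}$$

For the $S$ partner we take $z>0$, put $\chi_0=\varphi_0/\varphi_0(0)$, and consider

$$\Pi(\zeta)=\frac{\sqrt2}{m^2}\int\chi_2T\chi_0\,dr+\int\chi_0\,TG_2T\chi_0\,dr .$$

Near the $D$ level, $\chi_2\simeq5cw/(\varepsilon_D-\zeta)$ and $G_2\simeq w(r)w(r')/(\varepsilon_D-\zeta)$. The coefficient of $(\varepsilon_D-\zeta)^{-1}$ in $\Pi$ is therefore $(K^2-1)A_0^2$.

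Near the $S$ level, $\chi_0=Ru/(\varepsilon_S-\zeta)+\tilde\chi+\dots$ and $G_2(\zeta)=G_2-(\varepsilon_S-\zeta)G_2^2+\dots$. The coefficient of $(\varepsilon_S-\zeta)^{-1}$ is exactly (19).

On the circle and for $r\ge r_c$, equations (21)–(23) give

$$|\chi_0|\le Cp^{1/2}\Lambda e^{-\xi},\qquad|\chi_2|\le Cp^{5/2}\Lambda e^{-\xi}.$$

By (23), the regular $D$-wave solution that has unit Wronskian with $\varphi_2$ is $O(p^{-1/2})$ at $x=1$, as is its $x$-derivative. Running the Volterra equation outwards bounds it by $C\Lambda e^{\xi}$. Hence $|G_2(r,r')|\le C\Lambda(r)\Lambda(r')$.

Since $\int_{r_c}^\infty|T|\Lambda^2dr=O(p/m^2)$, the two terms of $\Pi$ are $O(p^4/m^4)$ and $O(p^3/m^4)$. The circle has length $2\pi/p$, so the residue theorem yields

$$\delta A_S^2+(K^2-1)A_0^2=O(p^3/m^4).\tag{25}$$

The right side is smaller than $A_0^2$ by a factor $1/p$. Thus *asymptotically the $S$ level gains the width that its $D$ partner loses.* We now use $p^2=mE$, and let first $n\to\infty$ and then $z\to0$:

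$$\boxed{\ \frac{\delta\Gamma_S}{\Gamma_S}\simeq\frac{1-4/9}{18}\Big(\frac Em\Big)^2=+\frac5{162}\Big(\frac Em\Big)^2.\ }\tag{26}$$

The coefficient does not depend on $\alpha$, $k$ or $\eta$.

If only $u'(0)$ is kept in (12), as in [1,2], the first term of $\Pi$ is absent. Then $K^2-1$ in (25) is replaced by $(K-1)^2$, and the result is $-\frac1{162}(E/m)^2$. This is a decrease that grows with excitation, which is the trend seen in [1]. The omitted interference term is six times larger and has the opposite sign.

## 5. Conclusion

Tensor forces change the leptonic width of a $D$ level already at leading order. Equation (15) bounds this change for all radial excitations and all potentials (1). For the Lorentz structure used for heavy quarks in [1] ($\eta=2/9$), the change lies between $-56$ % and $+16$ %. For scalar linear confinement it is always negative.

With the wave functions of [17] and $0\le\eta\le1$, the leading-order width of the $\psi(3770)$ is at most 100 eV, against a measured value of about 260 eV. The difference must come from effects outside this approximation, such as open-charm channels or higher orders. Higher orders may be sizeable in charmonium, where the spin-dependent shifts are not much smaller than the $2S$–$1D$ gap. Our bounds do not control them.

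For $S$ levels the tensor correction begins at relative order $v^4$ and depends on the cutoff. Its growth with excitation is universal and positive. Equation (26) is an asymptotic law and should not be used as a numerical estimate for the lowest states.
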